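\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\R{{\mathbb R}}
\def\K{{\mathbf K}}
\def\m{{\mathbf m}}
\def\d{{\rm d}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof*}{\smallskip\noindent{\bf Proof.}\ }{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Semilinear Systems with Different Mobilities:\\ Blow-up Results}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study positive solutions of $\partial_tu_i=\Delta_{\alpha_i}u_i+f_i(u_1,\ldots,u_K)$ in $\R^d$, where the $f_i$ are sums of superlinear monomials and the stable indices $\alpha_i$ may all be different. We determine the Fujita critical dimension of every irreducible system of this kind: it is the value of an explicit finite linear programme. For the weakly coupled pair $f_1=u_2^p$, $f_2=u_1^q$ we solve the programme and settle all boundary cases. Four different expressions appear. For one of them there are global solutions at the critical dimension itself, in contrast with the case of equal indices. The proofs keep track of the time that an ancestry line of the underlying family tree spends in each type.

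\textit{Keywords:} Fujita exponent; Semilinear system; Stable motion; Occupation time.

\textit{AMS Subject Classification:} MSC 35B33, MSC 35K58, MSC 35R11.
\end{abstract}

\section{Introduction}

A superlinear source pushes a positive solution of the heat equation towards explosion, while diffusion thins the solution out. For small initial values the winner depends on the dimension. Let $\Delta_\alpha=-(-\Delta)^{\alpha/2}$, $0<\alpha\le2$. All non-trivial non-negative solutions of $\partial_tu=\Delta_\alpha u+u^p$ in $\R^d$ blow up if and only if $d\le\alpha/(p-1)$; see \cite{Fu,NS,Su}.

In \cite{EH} Escobedo and Herrero investigated the pair
\begin{equation}\label{pair}
\partial_tu_1=\Delta_au_1+u_2^p,\qquad \partial_tu_2=\Delta_bu_2+u_1^q
\end{equation}
with $a=b=2$. For $p,q>1$ they found that all positive solutions blow up exactly when $d\le a(\max\{p,q\}+1)/(pq-1)$. The same formula holds for $a=b<2$ \cite{KO}, and products of powers were treated in \cite{EL}. In these results all components spread at the same rate. When the indices differ, the system has no scaling invariance. Sufficient conditions for blow-up or for global existence have then been derived by probabilistic representations \cite{BLW,LW}, by test functions \cite{GK,KLT}, and by comparison with ordinary differential equations \cite{Vi}. To our knowledge the critical dimension has remained unknown, even for \eqref{pair}.

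The purpose of this paper is to find it, for any number of types. Let $\K=\{1,\ldots,K\}$ and $\alpha_i\in(0,2]$. We consider
\begin{equation}\label{sys}
\partial_tu_i=\Delta_{\alpha_i}u_i+f_i(u),\qquad u_i(0)=\varphi_i,\qquad
f_i(u)=\sum_{\m\in{\cal M}_i}c_{i,\m}\,u^\m,\qquad i\in\K,
\end{equation}
where $u^\m=u_1^{m_1}\cdots u_K^{m_K}$. The sets ${\cal M}_i$ are finite and non-empty, and $c_{i,\m}>0$. Each exponent $m_j$ belongs to $\{0\}\cup[1,\infty)$, and each total degree $|\m|=m_1+\cdots+m_K$ exceeds 1. We put $\eta=\min|\m|-1>0$. We assume irreducibility: the directed graph with an edge $j\to i$ whenever $u_j$ occurs in $f_i$ is strongly connected. The initial values $\varphi_i$ are bounded and non-negative, and none of them vanishes almost everywhere.

We first treat the general system. We define a number $d_c$ by a linear programme with at most $K^2+1$ variables. All solutions blow up if $d<d_c$, and small solutions are global if $d>d_c$. We do not decide the case $d=d_c$ in this generality.

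For the pair \eqref{pair}, with $a<b$ and $p,q>1$, the answer is complete. Put
\begin{equation}\label{Ds}
\begin{aligned}
D_1&=\frac{b+aq}{pq-1}, & D_2&=\frac{b+ap}{pq-1},\\
D_3&=\frac{ab(q+1)}{aq(p-1)+b(q-1)},\qquad & D_4&=a+\frac{b+aq}{q(pq-1)}.
\end{aligned}
\end{equation}
There are two scenarios. If $pq>b/a$, all solutions blow up if and only if
$$
d\le\max\{D_1,D_2,D_3\}.
$$
If $pq\le b/a$, all solutions blow up if and only if
$$
d\le D_1\quad\textrm{or}\quad d<D_4.
$$
The last inequality is strict. Thus, when $pq\le b/a$ and $d=D_4>D_1$, global solutions exist at the critical dimension.

The number $D_1$ describes the slow type feeding itself through short visits to the fast type. A long visit to the fast type raises the mass to the power $pq$, but it also raises the radius to the power $b/a$. If $pq>b/a$, repeated long visits can cause blow-up on their own, and this gives $D_2$ and $D_3$. Otherwise they can only lift the solution to the level at which short visits take over, and $D_4$ decides whether they do.

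The guiding idea comes from Kevei and L\'opez Mimbela \cite{KL}, who studied local extinction of critical multitype branching populations (see \cite{RM} for later work on that model). They control the occupation times of the types along an ancestry line. A line that spends time $t^\gamma$ in type $i$ is displaced there by about $t^{\gamma/\alpha_i}$, so a fast type that is visited briefly has the \emph{effective mobility} of a slower one. They then confine the population to the corresponding ball and weigh its volume against the survival probability. In \cite{KL} the exponent $\gamma$ is imposed by the lifetimes. In our problem all occupation times contribute. We show that only finitely many exponents $\gamma$ matter, namely those which give one type the mobility of another. Our other tools are classical: supersolutions of the integral equation \cite{We}, and the iteration of lower bounds after a logarithmic gain in the critical case \cite{EH,Su}.

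In Section \ref{tree} we show that a sojourn in one type acts as an average over a ball. Section \ref{profiles} is the core of the paper. There we convert this into linear inequalities between decay exponents, and conversely build a supersolution from such inequalities. The blow-up results are collected in Section \ref{results}.

\section{Ancestry line analysis}\label{tree}

Let $S^i_t$ be the semigroup generated by $\Delta_{\alpha_i}$, and put $\lambda_i=1/\alpha_i\ge1/2$. By the solution of \eqref{sys} we mean the minimal non-negative solution of
\begin{equation}\label{mild}
u_i(t)=S^i_t\varphi_i+\int_0^tS^i_{t-\tau}f_i(u(\tau))\,\d\tau,\qquad i\in\K.
\end{equation}
It is the increasing limit of the Picard iterates started from 0. It is monotone in the initial values, and it agrees with the bounded mild solution as long as the latter exists. We call it \emph{global} if it is bounded on $[0,T]\times\R^d$ for every $T$. Otherwise it \emph{blows up}.

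For integer exponents, iterating \eqref{mild} gives a sum over family trees \cite{LW,NS}. An individual of type $i$ follows an $\alpha_i$-stable motion for a time $\theta=t-\tau$, and is then replaced by $m_j$ individuals of type $j$, $j\in\K$. We examine these sojourns one at a time, so integer exponents will not be needed.

The letters $c$ and $C$ denote positive constants which may change at each occurrence. They never depend on the time or space variables.

Call a function on $\R^d$ \emph{decreasing} if it is bounded, non-negative, radial, and non-increasing in $|x|$. The symmetric stable densities are continuous, strictly positive and decreasing, and each $S^i_t$ preserves the class of decreasing functions. For a decreasing $g$, let $\overline g(R)$ be its average over the ball $B_R=\{|x|\le R\}$. Then
\begin{equation}\label{avg}
g(x)\le\overline g(|x|),\qquad (r/R)^d\,\overline g(r)\le\overline g(R)\le\overline g(r)\quad\textrm{for } r\le R.
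\end{equation}
Monotone functions of $|x|$ with the same direction of monotonicity are positively correlated (Chebyshev's inequality). Together with Jensen's inequality, this gives for decreasing $g_1,\ldots,g_K$
\begin{equation}\label{cheb}
\overline{g_1^{m_1}\cdots g_K^{m_K}}\,(R)\ge\prod_{j=1}^K\overline{g_j}(R)^{m_j}.
\end{equation}

\begin{lemma}\label{sojourn}
For every decreasing $g$ and all $R,\theta>0$,
$$
c\,\overline g(R+\theta^{\lambda_i})\le\overline{S^i_\theta g}\,(R)\le C\,\overline g(R+\theta^{\lambda_i}),
$$
with constants independent of $g$. In particular, $S^i_\theta g(x)\le C\,\overline g(|x|+\theta^{\lambda_i})$.
\end{lemma}

\begin{proof*}
Put $L=R+\theta^{\lambda_i}$. The middle term equals $\int gk$, where $k$ is the density of $U+W_\theta$. Here $U$ is uniform on $B_R$, and $W$ is an independent $\alpha_i$-stable motion. By self-similarity,
$$
k\le\min\{|B_R|^{-1},C\theta^{-d\lambda_i}\}\le CL^{-d}.
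$$
Outside $B_L$ we have $g\le\overline g(L)$, and the upper bound follows.

For the lower bound it suffices, by \eqref{avg}, to show that $k(y)\ge cL^{-d}$ for $y\in B_{L/3}$. If $\theta^{\lambda_i}\ge R/4$, then $|y-z|\le10\,\theta^{\lambda_i}$ for all $z\in B_R$, so the density of $W_\theta$ at $y-z$ is at least $c\,\theta^{-d\lambda_i}\ge cL^{-d}$. Otherwise $L/3+\theta^{\lambda_i}<R$, and so
$$
k(y)\ge|B_R|^{-1}{\bf P}\{|W_\theta|\le\theta^{\lambda_i}\}\ge cL^{-d}.
$$
The last assertion of the lemma follows from \eqref{avg}.
\end{proof*}

Suppose that \eqref{sys} has a global solution. At time 1 all its components are bounded below on $B_1$ by some $c_0>0$. By monotonicity, the solution with initial values $\varphi_i=c_0{\bf 1}_{B_1}$ is global too. We call it the \emph{reference solution}. Its components are decreasing at all times, because the Picard iterates are. For this solution put
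$$
A_i(t,R)=\overline{u_i(t)}\,(R),\qquad F_i(t,R)=\overline{f_i(u(t))}\,(R).
$$
For $R\ge1$ and $\m\in{\cal M}_i$ we have, using \eqref{cheb},
\begin{equation}\label{source}
A_i(0,R)\ge cR^{-d},\qquad F_i(t,R)\ge c\prod_{j=1}^KA_j(t,R)^{m_j}.
\end{equation}
The next lemma says that occupation times of order at most $R^{\alpha_i}$ in type $i$ cost only a constant factor at radius $R$.

\begin{lemma}\label{occupation}
If $R\ge1$ and $0\le t-t_0\le2R^{\alpha_i}$, then the reference solution satisfies
$$
A_i(t,R)\ge c\,A_i(t_0,R)+c\int_{t_0}^tF_i(\tau,R)\,\d\tau.
$$
\end{lemma}

\begin{proof*}
Restart \eqref{mild} at time $t_0$, average over $B_R$, and apply Lemma \ref{sojourn}. All radii that appear lie between $R$ and $CR$, so \eqref{avg} allows us to replace them by $R$.
\end{proof*}

\begin{lemma}\label{apriori}
The reference solution satisfies $\sup_{t\ge0}\min_{i\in\K}A_i(t,1)<\infty$.
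\end{lemma}

\begin{proof*}
Put $y(t)=\min_iA_i(t,1)$, and suppose that $y(t_0)$ is large. By Lemma \ref{occupation}, $y\ge1$ on $[t_0,t_0+1]$. By the same lemma and \eqref{source}, on this interval
$$
y(t)\ge c\,y(t_0)+c\int_{t_0}^ty(\tau)^{1+\eta}\,\d\tau.
$$
The right side $z(t)$ satisfies $z'\ge cz^{1+\eta}$ almost everywhere. It therefore becomes infinite before $t_0+1$ if $y(t_0)$ exceeds a constant independent of $t_0$. This is impossible for a global solution.
\end{proof*}

\section{Decay profiles}\label{profiles}

Let $\Lambda=\{\lambda_1,\ldots,\lambda_K\}$, with smallest element $\lambda_-$ and largest element $\lambda_+$. Let $0<D\le d$. A \emph{$(D,d)$-profile} is a family of real numbers $e_i(\lambda)$, $i\in\K$, $\lambda\in\Lambda$, such that for all $i\in\K$ and all $\mu\le\lambda$ in $\Lambda$,
\begin{align}
&e_i(\mu)\le e_i(\lambda)\le e_i(\mu)+D(\lambda-\mu),\tag{P1}\\
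&e_i(\mu)/\mu\le e_i(\lambda)/\lambda\le D\qquad\textrm{if }\mu\ge\lambda_i,\tag{P2}\\
&e_i(\lambda)+\min\{1,\alpha_i\lambda\}\le\sum_{j=1}^Km_je_j(\mu)+d(\lambda-\mu)
\qquad\textrm{for all }\m\in{\cal M}_i.\tag{P3}
\end{align}
This definition makes sense for real $d$. One should think of $t^{-e_i(\lambda)}$ as the size of $u_i(t)$ at distance $t^\lambda$ from the origin. In (P3), $\min\{1,\alpha_i\lambda\}$ is the exponent of the longest occupation time in type $i$ that keeps a line within this distance. The term $d(\lambda-\mu)$ is the price, in volume, of spreading from radius $t^\mu$ to radius $t^\lambda$.

\subsection{Lower estimates}

\begin{lemma}\label{necessary}
If \eqref{sys} has a global solution, then a $(d,d)$-profile exists.
\end{lemma}

\begin{proof*}
For the reference solution define
$$
e_i(\lambda)=\limsup_{t\to\infty}\frac{-\log A_i(t,t^\lambda)}{\log t}.
$$
For the moment we allow infinite values. Property (P1) follows from \eqref{avg}.

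Let $\lambda_i\le\mu\le\lambda$. Lemma \ref{occupation}, with $R=t^\mu$ and $t_0=t^{\mu/\lambda}$, gives $A_i(t,t^\mu)\ge cA_i(t_0,t_0^\lambda)$. With $R=t^\lambda$ and $t_0=0$ it gives $A_i(t,t^\lambda)\ge ct^{-d\lambda}$. This proves (P2). By (P1) and (P2), no $e_i(\lambda)$ equals $+\infty$.

Now let $\mu\le\lambda$ be arbitrary elements of $\Lambda$, and put $\gamma=\min\{1,\alpha_i\lambda\}$. We keep only the occupation times shorter than $t^\gamma/2$; that is, we use Lemma \ref{occupation} with $R=t^\lambda$ and $t_0=t-t^\gamma/2\ge t/2$. By \eqref{avg} and \eqref{source},
$$
A_i(t,t^\lambda)\ge c\int_{t_0}^tF_i(\tau,t^\lambda)\,\d\tau
\ge c\,t^{-d(\lambda-\mu)}\int_{t_0}^t\prod_{j=1}^KA_j(\tau,\tau^\mu)^{m_j}\,\d\tau.
$$
This proves (P3), with the convention $0\cdot(-\infty)=0$.

It remains to exclude the value $-\infty$. If $e_j(\mu)=-\infty$ for one $\mu$, then by (P1) this holds for all $\mu$. By (P3) it then holds for every type $i$ with $j\to i$, and by irreducibility for all types. Hence $A_i(t,1)\ge A_i(t,t^{\lambda_-})\to\infty$ for all $i$, contradicting Lemma \ref{apriori}.
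\end{proof*}

\subsection{Upper estimates}

Throughout this subsection we fix a $(D,d)$-profile with $D<d$. Extend each $e_i$ to a continuous function on $\R$ which is constant on $(-\infty,\lambda_-]$, affine between neighbouring points of $\Lambda$, and of slope $D$ on $[\lambda_+,\infty)$.

Properties (P1) and (P2) remain true for all real $\mu\le\lambda$. For (P2), note that $e_i(\lambda)/\lambda$ is monotone on each affine piece, and non-decreasing on the last one because $e_i(\lambda_+)\le D\lambda_+$. Property (P3) remains true for $\lambda_-\le\mu\le\lambda\le\lambda_+$. Indeed, the grid $\Lambda\times\Lambda$ divides this region into rectangles and triangles whose vertices are grid points, and on each of them both sides of (P3) are affine.

Put $\delta=3/\eta$. For $t\ge8$ and $R>0$ define
$$
\phi_i(t,R)=t^{-e_i(\log R/\log t)},\qquad \psi_i(t,R)=\phi_i(t,R)\,[\log(t+R)]^{-\delta},
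$$
and extend these functions to $R=0$ by continuity. We write $\psi_i(t)$ for the decreasing function $x\mapsto\psi_i(t,|x|)$.

Fix $D'\in(D,d)$ and $T_0\ge8$ with $\delta/\log T_0\le D'-D$. By (P1), for $t\ge T_0$,
\begin{equation}\label{slope}
R^{D'}\psi_i(t,R)\textrm{ is non-decreasing in }R,\quad\textrm{and hence}\quad
\overline{\psi_i(t)}\,(R)\le C\psi_i(t,R).
\end{equation}

\begin{lemma}\label{excessive}
For $T_0\le\tau\le t$ and $R\ge0$,
$$
\psi_i\big(\tau,R+(t-\tau)^{\lambda_i}\big)\le C\psi_i(t,R).
$$
\end{lemma}

\begin{proof*}
Put $L=R+(t-\tau)^{\lambda_i}$. Since $\lambda_i\ge1/2$, we have $\log(\tau+L)\ge c\log(t+R)$. So it is enough to prove $\phi_i(\tau,L)\le C\phi_i(t,L)$.

The derivative of $\log\phi_i(t,L)$ with respect to $\log t$ is $\lambda e_i'(\lambda)-e_i(\lambda)$, where $\lambda=\log L/\log t$. It takes finitely many values, and this settles the case $\tau\ge t/2$.

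If $\tau<t/2$, then $L\ge(t/2)^{\lambda_i}$. For $s\in[\tau,t/2]$ we have $\phi_i(s,L)=L^{-e_i(\lambda)/\lambda}$, where $\lambda=\log L/\log s\ge\lambda_i$. By (P2) this is non-decreasing in $s$. Hence $\phi_i(\tau,L)\le\phi_i(t/2,L)\le C\phi_i(t,L)$.
\end{proof*}

\begin{lemma}\label{sourcebound}
For $\tau\ge T_0$ and $R>0$,
$$
\overline{f_i(\psi(\tau))}\,(R)\le\frac{C\,\psi_i(\tau,R)}{\min\{\tau,1+R^{\alpha_i}\}\,(\log\tau)^2}.
$$
\end{lemma}

\begin{proof*}
Fix $\m\in{\cal M}_i$, and put $R_\pm=\tau^{\lambda_\pm}$. First let $R_-\le r\le R\le R_+$. Then (P3) reads
\begin{equation}\label{P3}
r^d\phi^\m(\tau,r)\le\frac{R^d\phi_i(\tau,R)}{\min\{\tau,R^{\alpha_i}\}}.
\end{equation}
Also, $\phi^\m(\tau,\cdot)$ is constant on $[0,R_-]$. Integrating with respect to $\d r/r$, we obtain
$$
\overline{\psi^\m(\tau)}\,(R)\le C(\log\tau)^{1-\delta|\m|}\frac{\phi_i(\tau,R)}{\min\{\tau,R^{\alpha_i}\}}.
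$$
For $R\le R_+$ we have $\phi_i(\tau,R)\le C(\log\tau)^\delta\psi_i(\tau,R)$. Since $1-\delta(|\m|-1)\le-2$, the assertion follows for $R\in[R_-,R_+]$.

For $R<R_-$ it follows from the case $R=R_-$, because each $\psi_j(\tau,\cdot)$ varies only by a bounded factor on $[0,R_-]$.

Finally let $R>R_+$, and note that $R_+^{\alpha_i}\ge\tau$. By the case $R=R_+$ and \eqref{slope}, the ball $B_{R_+}$ contributes to the average at most
$$
C(R_+/R)^d\,\frac{\psi_i(\tau,R_+)}{\tau(\log\tau)^2}\le\frac{C\psi_i(\tau,R)}{\tau(\log\tau)^2}.
$$
For $r\ge R_+$, every $\phi_j(\tau,r)$ is proportional to $r^{-D}$. Thus \eqref{P3} with $r=R=R_+$ implies $\phi^\m(\tau,r)\le\phi_i(\tau,r)/\tau$ for all $r\ge R_+$. Therefore
$$
\psi^\m(\tau,r)\le\frac{\psi_i(\tau,r)}{\tau(\log\tau)^3},\qquad r\ge R_+,
$$
and \eqref{slope} bounds the contribution of $B_R\setminus B_{R_+}$.
\end{proof*}

\begin{lemma}\label{sufficient}
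Suppose that a $(D,d)$-profile exists for some $D<d$. Then there is an $\varepsilon>0$ such that the solution of \eqref{sys} is global whenever $\varphi_i(x)\le\varepsilon(1+|x|)^{-d}$ for all $i$ and $x$.
\end{lemma}

\begin{proof*}
Let $t\ge T\ge T_0$. We combine Lemmas \ref{sojourn}, \ref{sourcebound} and \ref{excessive}, and use $(|x|+\theta^{\lambda_i})^{\alpha_i}\ge\theta$. This gives
$$
\int_T^tS^i_{t-\tau}f_i(\psi(\tau))\,\d\tau
\le C\psi_i(t)\int_T^t\frac{\d\tau}{\min\{\tau,1+t-\tau\}(\log\tau)^2}
\le\frac{C}{\log T}\,\psi_i(t).
$$
For the last step, split the integral at $t/2$. The constant does not depend on $T$, so we may fix $T$ with $C/\log T\le1/2$.

In the same way, \eqref{slope} and Lemmas \ref{sojourn} and \ref{excessive} give $S^i_{t-T}\psi_i(T)\le C\psi_i(t)$. By \eqref{slope}, $\psi_i(T,|x|)$ is bounded below by a positive multiple of $(1+|x|)^{-d}$. Hence, for small $\varepsilon$,
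$$
S^i_{t-T}\varphi_i\le\psi_i(t)/2,\qquad t\ge T.
$$
By induction, all Picard iterates of \eqref{mild} at time $t$ are bounded by $\psi(T+t)$. So is their limit.
\end{proof*}

\section{Blow-up results}\label{results}

\subsection{Any number of types}

Define
\begin{equation}\label{dc}
d_c=\inf\{D>0:\textrm{ a }(D,D)\textrm{-profile exists}\}.
\end{equation}
When $d=D$, conditions (P1)--(P3) are finitely many linear inequalities in $D$ and the $e_i(\lambda)$. So $d_c$ is the value of a linear programme. It is finite, since $e_i(\lambda)=D\lambda$ is a $(D,D)$-profile as soon as $D\eta\ge\max_i\alpha_i$.

\begin{theorem}\label{general}
If $d<d_c$, then every solution of \eqref{sys} blows up. If $d>d_c$, then there is an $\varepsilon>0$ such that the solution is global whenever $\varphi_i(x)\le\varepsilon(1+|x|)^{-d}$ for all $i$ and $x$.
\end{theorem}

\begin{proof*}
The first assertion follows from Lemma \ref{necessary}. If $d>d_c$, there is a $(D,D)$-profile with $D<d$. It is also a $(D,d)$-profile, so Lemma \ref{sufficient} applies.
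\end{proof*}

\noindent\textbf{Remark 1.} If all $\alpha_i$ equal $\alpha$, the programme reduces to $e_i\le D/\alpha$ and $e_i+1\le\sum_jm_je_j$. This returns the classical critical dimensions.

For an example with different indices, take $K=2$, $\alpha_1=a<\alpha_2$ and $f_1=f_2=u_1u_2$. Then $e_1\equiv1$, $e_2(\lambda)=a\lambda$ is an $(a,a)$-profile. Conversely, (P2) and (P3) force $1\le e_2(1/a)\le D/a$ for every $(D,D)$-profile. Hence $d_c=a$.

\subsection{The weakly coupled pair}

From now on we consider \eqref{pair}, with $0<a<b\le2$ and $p,q>1$. Recall the numbers \eqref{Ds}, and put
$$
s_0=\min\{d,\,qd-a\},\qquad
h(s)=\Big(\frac{apq}{b}-1\Big)s+qd\Big(1-\frac ab\Big)-a(q+1).
$$
Direct computation gives
\begin{equation}\label{hvalues}
\begin{aligned}
h(qd-a)&=\frac{aq}{b}(pq-1)(d-D_2),\\
h(d)&=a(q+1)\Big(\frac d{D_3}-1\Big),\\
h(D_1)&=q\Big(1-\frac ab\Big)(d-D_4).
\end{aligned}
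\end{equation}

\begin{lemma}\label{reduction}
If \eqref{pair} has a global solution, then $h(s)\ge0$ for some $s\in[D_1,s_0]$. If $h(s)\ge0$ for some $s\in[D_1,s_0)$, then \eqref{pair} has global solutions.
\end{lemma}

\begin{proof*}
Here $\Lambda=\{\mu,\lambda\}$, with $\mu=1/b$ and $\lambda=1/a$. Condition (P3) consists of the six inequalities
\begin{align}
e_2(\mu)+1&\le qe_1(\mu), & e_1(\mu)+a/b&\le pe_2(\mu),\label{r1}\\
e_2(\lambda)+1&\le qe_1(\lambda), & e_1(\lambda)+1&\le pe_2(\mu)+d(\lambda-\mu),\label{r2}\\
e_2(\lambda)+1&\le qe_1(\mu)+d(\lambda-\mu), & e_1(\lambda)+1&\le pe_2(\lambda).\label{r3}
\end{align}
If a global solution exists, take a $(d,d)$-profile from Lemma \ref{necessary} and put $s=be_2(\mu)$. By (P2), $s\le ae_2(\lambda)\le d$ and $ae_1(\lambda)\le d$. The two inequalities \eqref{r1} give $s\ge D_1$. The first inequality in \eqref{r2} gives $s+a\le aqe_1(\lambda)$, and so $s\le qd-a$. Combined with the second inequality in \eqref{r2}, it gives $h(s)\ge0$.

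Conversely, let $s\in[D_1,s_0)$ satisfy $h(s)\ge0$, and put
$$
e_2(\nu)=s\nu,\qquad e_1(\nu)=(s\nu+1)/q,\qquad \nu\in\Lambda.
$$
Then (P1) and (P2) hold with $D=\max\{s,(s+a)/q\}<d$. In the left column of \eqref{r1}--\eqref{r3}, the first two inequalities are equalities, and the third says $s\le d$. The right column says, in turn,
$$
s\ge D_1,\qquad h(s)\ge0,\qquad s\ge\frac{a(q+1)}{pq-1},
$$
and the last of these follows from the first. Now apply Lemma \ref{sufficient}.
\end{proof*}

The boundary cases need an argument that detects logarithmic factors.

\begin{lemma}\label{boundary}
Every solution of \eqref{pair} blows up if $d=D_1$. The same is true if $pq>b/a$ and $d\in\{D_2,D_3\}$.
\end{lemma}

\begin{proof*}
Suppose that a global solution exists, and pass to the reference solution. For $R\ge1$ define the non-decreasing functions
$$
M_1(R)=1+\int_0^{R^a}\!\!\int_{B_R}u_2^p\,\d x\,\d t,\qquad
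M_2(R)=1+\int_0^{R^b}\!\!\int_{B_R}u_1^q\,\d x\,\d t.
$$
Lemma \ref{occupation} with $t_0=0$ gives
\begin{equation}\label{long}
A_i(t,R)\ge cR^{-d}M_i(R),\qquad R^{\alpha_i}\le t\le2R^{\alpha_i},\quad i=1,2.
\end{equation}
Next we allow only a short visit to the fast type, by taking $t=2R^b$ and $t_0=t-R^a$. Using \eqref{source} and \eqref{long}, we get
\begin{equation}\label{short}
A_1(2R^b,R)\ge cR^a\big(R^{-d}M_2(R)\big)^p.
\end{equation}
By \eqref{avg}, \eqref{long}, \eqref{short} and Lemma \ref{apriori} at time $2R^b$, we have $M_2(R)\le CR^d$.

Put $\beta=b/a$, $\xi=a+d-qd$ and $\zeta=b+d-pd$. For $1\le r\le R$ we integrate $u_1^q$ over $B_r$ at time $r^a$, then $u_2^p$ over $B_r$ at time $r^b$, and finally $u_1^q$ over $B_r$ at time $2r^b$. Jensen's inequality, \eqref{long} and \eqref{short} yield, respectively,
\begin{align}
M_2(R)&\ge c\int_1^Rr^\xi M_1(r)^q\,\frac{\d r}r,\label{I}\\
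M_1(R^\beta)&\ge c\int_1^Rr^\zeta M_2(r)^p\,\frac{\d r}r,\label{II}\\
M_2(2^{1/b}R)&\ge c\int_1^Rr^{(pq-1)(D_1-d)}M_2(r)^{pq}\,\frac{\d r}r.\label{III}
\end{align}
In particular, for $R\ge2$,
\begin{equation}\label{dyadic}
M_2(R)\ge cR^\xi M_1(R/2)^q,\qquad M_1(R^\beta)\ge cR^\zeta M_2(R/2)^p.
\end{equation}
The first of these shows that $M_1$, too, grows at most polynomially.

We claim that there are $\kappa\in(1,pq)$ and $Y\in\{M_1,M_2\}$ such that, for all large $R$,
\begin{equation}\label{Y}
Y(R^\kappa)\ge c\int_2^RY(r/2)^{pq}\,\frac{\d r}r.
\end{equation}
If $d=D_1$, this follows from \eqref{III}, with $Y=M_2$ and any $\kappa\in(1,pq)$. In the other two cases we take $\kappa=\beta<pq$. If $d=D_2$, then $\zeta+p\xi=0$. Inserting the first bound of \eqref{dyadic} into \eqref{II} gives \eqref{Y} with $Y=M_1$. If $d=D_3$, then $\beta\xi+q\zeta=0$. We apply \eqref{I} at $R^\beta$, replace the variable $r$ by $r^\beta$, and insert the second bound of \eqref{dyadic}. This gives \eqref{Y} with $Y=M_2$.

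Since $Y\ge1$, \eqref{Y} implies $Y(R)\to\infty$. It also implies $Y((4R)^\kappa)\ge cY(R)^{pq}$. Thus $Z=c^{1/(pq-1)}Y$ satisfies $Z((4R)^\kappa)\ge Z(R)^{pq}$ for large $R$. Choose a large $R_0$ with $\log Z(R_0)\ge1$, and put $R_{n+1}=(4R_n)^\kappa$. Then
$$
\log Z(R_n)\ge(pq)^n,\qquad \log R_n\le C\kappa^n.
$$
As $\kappa<pq$, this contradicts the polynomial growth of $Y$.
\end{proof*}

\subsection{The weakly coupled pair -- Case A}

Here the gain of mass in a long visit to the fast type outweighs the gain of radius.

\begin{theorem}\label{caseA}
Let $0<a<b\le2$, $p,q>1$ and $pq>b/a$. Every solution of \eqref{pair} blows up if and only if $d\le\max\{D_1,D_2,D_3\}$.
\end{theorem}

\begin{proof*}
The function $h$ is strictly increasing, so $h(s_0)=\min\{h(d),h(qd-a)\}$. By \eqref{hvalues}, $h(s_0)$ has the sign of $d-\max\{D_2,D_3\}$.

If a global solution exists, Lemma \ref{reduction} gives $D_1\le s_0\le d$ and $h(s_0)\ge0$. Hence $d\ge\max\{D_1,D_2,D_3\}$. Equality is excluded by Lemma \ref{boundary}.

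Conversely, let $d>\max\{D_1,D_2,D_3\}$. Then $h(s_0)>0$. Moreover,
$$
qd-a>qD_2-a=\frac{qb+a}{pq-1}>D_1,
$$
so $s_0>D_1$. Lemma \ref{reduction} applies with $s$ slightly smaller than $s_0$.
\end{proof*}

\noindent\textbf{Remark 2.} Each of the three values occurs. For $a=1$ and $b=2$, the maximum is attained only by $D_1$ at $(p,q)=(1.1,3)$, only by $D_2$ at $(5,2)$, and only by $D_3$ at $(2,2)$. As $b\downarrow a$, the maximum tends to the Escobedo--Herrero value.

\subsection{The weakly coupled pair -- Case B}

\begin{theorem}\label{caseB}
Let $0<a<b\le2$, $p,q>1$ and $pq\le b/a$. Every solution of \eqref{pair} blows up if and only if $d\le D_1$ or $d<D_4$.
\end{theorem}

\begin{proof*}
Now $h$ is non-increasing. If a global solution exists, Lemma \ref{reduction} gives $d\ge D_1$ and $h(D_1)\ge0$. By \eqref{hvalues} the latter means $d\ge D_4$. Lemma \ref{boundary} excludes $d=D_1$.

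Conversely, let $d>D_1$ and $d\ge D_4$. Then $h(D_1)\ge0$, and
$$
qd-a\ge qD_4-a=D_1+a(q-1)>D_1.
$$
Thus $s_0>D_1$, and Lemma \ref{reduction} applies with $s=D_1$.
\end{proof*}

\noindent\textbf{Remark 3.} Take $a=1$, $b=2$, $p=25/18$ and $q=6/5$. Then $pq=5/3<b/a$, $D_1=24/5$ and $D_4=5$. So there are global solutions in $\R^5$, although $d_c=5$.

The number $D_3$ also arises from the test function computation in \cite{KLT}. In this example $D_3=66/13>5$, so the condition $d\le D_3$ does not imply blow-up for all parameters. By Theorem \ref{caseA}, it does so when $pq>b/a$.

Finally, formally setting $q=1$ turns $d=D_4$ into $p=1+(a+b)/(d-a)$. This is the Fujita exponent found in \cite{FT} for the single equation whose source is the Riesz potential of order $a$ of $u^p$.

\end{document}
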